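\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\muML}{\mu\mathtt{ML}}
\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\AG}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sat}{\Vdash}
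\newcommand{\dia}{\Diamond}
\newcommand{\sse}{\subseteq}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\Ran}{\mathsf{Ran}}

\title[One construction for seven fragments of the $\mu$-calculus]
{One construction for seven fragments of the modal $\mu$-calculus:
a short proof of the Fontaine--Venema characterisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fontaine and Venema characterised seven semantic properties of modal
$\mu$-formulas by syntactic fragments: monotonicity, continuity, full and
complete additivity, and the finite width, finite depth and single branch
properties. Their characterisations come with effective translations and
show that each property is decidable in elementary time.

We prove all of these results with one translation and one correctness
argument. The translation is a subset construction on an alternating automaton.
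It is applied only on the part of a tree where the distinguished letter is
needed. We use neither the disjunctive normal form nor a prior Lyndon theorem.
For continuity, finite depth and the two kinds of additivity, the
characterisation needs no determinisation of $\omega$-automata either.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A preservation theorem explains a semantic property of formulas by their shape.
The standard example is Lyndon's theorem, which says that a first-order formula
is monotone in a predicate exactly when it can be written with that predicate
occurring only positively. D'Agostino \& Hollenberg~\cite{DH} proved the
analogue for the modal $\mu$-calculus $\muML$. Fontaine \& Venema~\cite{FV}
placed it in a family of seven such theorems, and these are our subject.

\medskip\noindent\textbf{The properties.}
Fix a proposition letter $p$, and suppose that a formula $\xi$ is monotone in
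$p$ and true at some point. How much of the extension of $p$ is needed to keep
it true? If a finite set always suffices, $\xi$ is \emph{continuous}. If a
single point suffices, it is \emph{completely additive}, and it is \emph{fully
additive} if in addition it is false whenever $p$ is empty. On trees one may
also ask for a finitely branching subtree, a subtree without infinite paths, or
a single path. This gives the \emph{finite width}, \emph{finite depth} and
\emph{single branch} properties.

For each of these six properties $X$, and for monotonicity itself, \cite{FV}
provides a fragment $\muML^{X}_{p}$ whose formulas all have property $X$, and
an effective translation $\xi\mapsto\xi^{X}\in\muML^{X}_{p}$ such that
\begin{equation}
\label{eq:main}
\xi\text{ has property }X\quad\text{iff}\quad\xi\equiv\xi^{X}.
\end{equation}
It follows that each property is decidable in elementary time.

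\medskip\noindent\textbf{Earlier proofs.}
Full additivity was first characterised by van Benthem~\cite{vB} for basic modal
logic and by Hollenberg~\cite{Hol} for $\muML$. Continuity was characterised by
Fontaine~\cite{Fon08}; see also her thesis~\cite{Fon10}. Gouveia \&
Santocanale~\cite{GS} showed, using a normal form for formulas, that the finite
width fragment also captures $\aleph_{1}$-continuity.

The proof of \eqref{eq:main} in~\cite{FV} starts from the disjunctive automata
of Janin \& Walukiewicz~\cite{JW95}, and hence from the simulation theorem. It
first makes the automaton positive in $p$. It then introduces five classes of
bipartite automata, and gives separate transformations and game arguments for
finite width, finite depth, single branch and full additivity. Continuity is
reached by composing three transformations, and complete additivity is left as
a variation.

\medskip\noindent\textbf{Main result \& proof method.}
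We prove the full result (Theorem~\ref{t:main}) directly from an alternating
automaton for $\xi$, in which $p$ may occur negatively. The formula $\xi^{X}$
guesses a subtree $U$ and a smaller interpretation of $p$ inside $U$. Within $U$
it keeps track of the set of all states that visit a node. Outside $U$ the
letter $p$ is false, so the remaining obligations are expressed by $p$-free
formulas. Two implications then hold on $\omega$-expanded trees, for
\emph{every} formula $\xi$:
\begin{equation}
\label{eq:sandwich}
\begin{array}{c}
\xi\text{ holds with $p$ cut down}\\ \text{to a set of the kind }X
\end{array}
\;\Longrightarrow\;\xi^{X}\text{ holds}\;\Longrightarrow\;
\begin{array}{c}
\xi\text{ holds with $p$ cut down}\\ \text{to some set.}
\end{array}
\end{equation}
If $\xi$ has property $X$, both ends of \eqref{eq:sandwich} are equivalent to
$\xi$. Each implication is proved once, for all seven properties together, and
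the Lyndon theorem is one of the seven instances.

A subset construction loses information only along infinite paths, and for four
of the properties $U$ has none. So continuity, finite depth and both kinds of
additivity are characterised by a plain subset construction with least
fixpoints. For the other three properties, a deterministic word automaton checks
the infinite paths of $U$.

The ingredients have known sources. The switch to $p=\bot$ outside $U$, and the
use of bisimilar siblings to remove boxes, come from~\cite{FV}. Dropping the
literal $\neg p$ is the idea of~\cite{DH}, and the use of $\omega$-expansions
goes back to~\cite{JW96}. Recording moves as relations, and checking their
traces by a word automaton, is the usual method for proving simulation
theorems~\cite{MS,Wal}. A subset construction confined to an initial part of the
tree has been used to show that weak automata are closed under restricted
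projections~\cite{MSS,Car,CFVZ,Blu}. What we add is the observation that such a
partial construction lands directly in the seven fragments and satisfies
\eqref{eq:sandwich}. This makes the normal forms and the intermediate classes of
automata unnecessary. It also avoids a gap in the treatment of single branches
and additivity in~\cite{FV}; see Remark~\ref{r:gap}.

\medskip\noindent\textbf{Overview.}
Sections~\ref{sec:prel} and~\ref{sec:aut} fix notation and state the standard
facts that we use. Section~\ref{sec:frag} contains the theorem and its easy
part. Section~\ref{sec:tr} defines the translation and proves the hard part.
Section~\ref{sec:conc} concludes.

\section{Preliminaries}
\label{sec:prel}

For background on the $\mu$-calculus and parity games we refer
to~\cite{AN,GTW}. We fix a finite set $\Prop$ of proposition letters containing
$p$, and a separate infinite supply of variables.

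\subsection{Structures}

A \emph{model} is a triple $\bbS=(S,R,V)$ with $R\sse S\times S$ and
$V:\Prop\to\wp S$. The \emph{colour} of a point is the set of letters true
there. We write $\bbS[p\mapsto P]$ for $\bbS$ with $p$ reinterpreted as $P$, and
$\bbS[p\rst U]$ for $\bbS[p\mapsto V(p)\cap U]$.

A \emph{tree} is a model with a root from which every node is reached by exactly
one path. A \emph{subtree} is a set of nodes that contains the root and is
closed under taking parents. A subtree is \emph{noetherian} if it contains no
infinite path. We call it a \emph{path} if each of its nodes has at most one
child in it. A node counts as one of its own descendants.

The \emph{$\omega$-expansion} of a pointed model $(\bbS,s_{0})$ is the tree
$\bbT$ of all sequences $s_{0}k_{1}s_{1}\cdots k_{n}s_{n}$ with
$s_{i-1}Rs_{i}$ and $k_{i}<\omega$. The children of a sequence are its one-step
extensions. The projection $\pi$ sends a sequence to its last point, and a node
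$t$ has the colour of $\pi(t)$. Thus $\pi$ maps the children of a node $s$ onto
the successors of $\pi(s)$, and each such successor has infinitely many
preimages among these children.

\subsection{Syntax and semantics}

Formulas are in negation normal form. They are built from $\top$, $\bot$,
literals over $\Prop$ and variables by $\land,\lor,\dia,\Box,\mu x$ and $\nu x$.
A formula is \emph{closed} if it has no free variables. A \emph{parameter} is a
closed formula in which $p$ does not occur. By $\phi[\bot/p]$ we mean the result
of replacing $p$ by $\bot$ and $\neg p$ by $\top$. Empty conjunctions and
disjunctions are $\top$ and $\bot$.

Closed formulas are invariant under bisimulation. In particular, a node $t$ of
an $\omega$-expansion satisfies the same closed formulas as $\pi(t)$, and truth
at a node of a tree depends only on its descendants.

In a parity game between $\exists$ and $\forall$, a player who cannot move
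loses, and $\exists$ wins an infinite match iff the greatest priority seen
infinitely often is even. We use the usual evaluation game, whose positions pair
an occurrence of a subformula with a point. Here $\exists$ moves at $\lor$ and
$\dia$, and $\forall$ moves at $\land$ and $\Box$. At an atom, $\exists$ wins
iff the atom is true. She wins an infinite match iff the outermost variable
unfolded infinitely often is bound by $\nu$.

\begin{fact}[\cite{EJ91,GTW}]
\label{f:games}
A player who wins a parity game from some position has a positional winning
strategy there. For a closed formula $\xi$ whose bound variables are named
apart, $\bbS,s\sat\xi$ iff $\exists$ wins the evaluation game from $(\xi,s)$.
\end{fact}

\begin{fact}[\cite{EJ88}]
\label{f:sat}
Equivalence of closed formulas is decidable in exponential time.
\end{fact}

\section{Automata}
\label{sec:aut}

\begin{defi}
A \emph{modal automaton} $\bbA=(A,\Theta,\Omega)$ consists of a finite set $A$
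of variables, called states, a priority map $\Omega:A\to\omega$, and a formula
$\Theta(a)$ for each $a\in A$. The formula $\Theta(a)$ is built by $\land$ and
$\lor$ from $\top$, $\bot$, literals, and formulas $\dia\beta$ and $\Box\beta$,
where $\beta$ is built by $\land$ and $\lor$ from $\top$, $\bot$ and states. In
an automaton \emph{with parameters}, $\beta$ may also contain parameters.

The \emph{acceptance game} $\AG(\bbA,\bbS)$ is the following parity game. At a
position $(a,s)$, which has priority $\Omega(a)$, player $\exists$ picks a
\emph{marking} $m:R[s]\to\wp A$. This move is legal if $\Theta(a)$ is true at
$s$ when each state $b$ is read as $\{t\in R[s]\mid b\in m(t)\}$. Then $\forall$
picks a next position $(b,t)$ with $b\in m(t)$.
\end{defi}

We need the standard translations between formulas and alternating automata.
For (i) see~\cite{Wil}, together with~\cite{BFL} or \cite[Section~4]{KMV} for
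guardedness. Part (ii) is the solution of a system of fixpoint equations by
elimination~\cite{AN,GTW}, with parameters treated as extra letters.

\begin{fact}
\label{f:aut}
\textup{(i)} From a closed formula $\xi$ one can compute, in elementary time, a
modal automaton $\bbA$ without parameters and a state $a_{I}$ such that
$\bbS,s\sat\xi$ iff $\exists$ wins $\AG(\bbA,\bbS)$ from $(a_{I},s)$.

\textup{(ii)} Let $\bbA$ be a modal automaton, possibly with parameters. Put
$e_{a}:=\Theta(a)$ for all $a$, and treat the states in order of non-decreasing
priority. To treat $a$, replace $e_{a}$ by $\mu a.e_{a}$ if $\Omega(a)$ is odd
and by $\nu a.e_{a}$ otherwise, and substitute the result for the free
occurrences of $a$ in all other $e_{b}$. The final value of $e_{a}$ is a closed
formula $\tr_{\bbA}(a)$, computed in elementary time, and
$\bbS,s\sat\tr_{\bbA}(a)$ iff $\exists$ wins $\AG(\bbA,\bbS)$ from $(a,s)$.
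\end{fact}

The last fact is McNaughton's theorem in its parity form. We use it only for
monotonicity, finite width and the single branch property.

\begin{fact}[\cite{McN,Pit}]
\label{f:det}
From a nondeterministic parity automaton on infinite words one can compute, in
elementary time, a deterministic parity automaton for the complement of its
language.
\end{fact}

\section{The properties and their fragments}
\label{sec:frag}

From now on $X$ ranges over the seven labels $\sM,\sW,\sB,\sD,\sC,\sA,\sF$.

\begin{defi}
\label{d:prop}
Let $\xi$ be a closed formula.
\begin{itemize}
\item
$\xi$ is \emph{monotone} ($\sM$) if $\bbS[p\mapsto Y],s\sat\xi$ and $Y\sse Y'$
always imply $\bbS[p\mapsto Y'],s\sat\xi$.
\item
$\xi$ has the \emph{finite width} ($\sW$), \emph{single branch} ($\sB$) or
\emph{finite depth} ($\sD$) property if it is monotone and, whenever it holds at
the root $r$ of a tree $\bbS$, we have $\bbS[p\rst U],r\sat\xi$ for some subtree
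$U$ that is, respectively, finitely branching, a path, or noetherian.
\item
$\xi$ is \emph{continuous} ($\sC$), \emph{completely additive} ($\sA$) or
\emph{fully additive} ($\sF$) if, in all pointed models, $\bbS,s\sat\xi$ iff
$\bbS[p\rst U],s\sat\xi$ for some $U\sse S$ that is, respectively, finite, a
singleton, or a singleton contained in $V(p)$.
\end{itemize}
\end{defi}

\begin{defi}
\label{d:frag}
The fragment $\muML^{X}_{p}$ consists of the closed formulas generated by the
grammar
\[
\phi::=p\mid x\mid\bot\mid\phi\lor\phi\mid\psi\land\phi\mid\dia\phi
\mid\mu x.\phi,
\]
extended with the clauses listed for $X$ in Table~\ref{tb}. Here $x$ ranges over
variables and $\psi$ over parameters.

An \emph{$X$-support} in a tree is a pair $(U,P)$, where $U$ is a subtree and
$P\sse U\cap V(p)$, that satisfies the condition listed for $X$ in
Table~\ref{tb}.
\end{defi}

\begin{table}[ht]
\centering
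\begin{tabular}{|c|l|l|}
\hline
$X$ & Additional clauses & Condition on a support $(U,P)$\\
\hline
$\sM$ & $\psi,\ \ \phi\land\phi,\ \ \Box\phi,\ \ \nu x.\phi$ & none\\
$\sW$ & $\psi,\ \ \phi\land\phi,\ \ \nu x.\phi$ & $U$ is finitely branching\\
$\sB$ & $\psi,\ \ p\land\phi,\ \ \nu x.\phi$ & $U$ is a path\\
\hline
$\sD$ & $\psi,\ \ \phi\land\phi,\ \ \Box\phi$ & $U$ is noetherian\\
$\sC$ & $\psi,\ \ \phi\land\phi$ & $U$ is finite\\
$\sA$ & $\psi$ & $U$ is a path with a last node $u$, and $P\sse\{u\}$\\
$\sF$ & none & $U$ is a path with a last node $u$, and $P=\{u\}$\\
\hline
\end{tabular}
\medskip
\caption{The seven fragments and their supports}
\label{tb}
\end{table}

Up to the order of conjuncts and the names of bound variables, these are the
fragments of~\cite{FV}. In particular, $\muML^{\sM}_{p}$ is the set of closed
formulas that are positive in $p$.

\begin{thm}[Fontaine \& Venema]
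\label{t:main}
For each $X$, every formula in $\muML^{X}_{p}$ has property $X$. Moreover, there
is an effective translation sending each closed formula $\xi$ to a formula
$\xi^{X}\in\muML^{X}_{p}$ such that
\[
\xi\text{ has property }X\quad\text{iff}\quad\xi\equiv\xi^{X},
\]
and it is decidable in elementary time whether $\xi$ has property $X$.
\end{thm}

We begin with the easy part. The argument is that of~\cite{FV}, with the cases
merged.

\begin{prop}
\label{p:easy}
Every formula $\xi\in\muML^{X}_{p}$ has property $X$.
\end{prop}

\begin{proof}
As $\xi$ is positive in $p$, it is monotone. This settles $\sM$, and also the
right-to-left implications for $\sC$, $\sA$ and $\sF$.

Let $\bbS,r\sat\xi$, where $\bbS$ is a tree with root $r$ if
$X\in\{\sW,\sB,\sD\}$. Fix a derivation of $\xi$ in the grammar, name its bound
variables apart, and treat its parameters as atoms in the evaluation game. Let
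$f$ be a positional winning strategy for $\exists$ from $(\xi,r)$, and let $\cT$
be the tree of finite $f$-guided matches, complete or not. Let $U$ be the set of
points visited in these matches, and $P$ the set of points $u$ such that one of
them ends in $(p,u)$.

Then $P\sse U\cap V(p)$, and $f$ is still winning in $\bbS[p\mapsto P]$. By
monotonicity, $\bbS[p\rst U'],r\sat\xi$ for every $U'\supseteq P$. If $\bbS$ is
a tree, then $U$ is a subtree. It remains to check the shape of $U$ or $P$. Note
that if the grammar has no $\nu$, then $\exists$ loses every infinite match, so
$\cT$ has no infinite branch.

($\sW$) There are no boxes. So each child of $u$ in $U$ is the choice of $f$ at
one of the finitely many positions $(\dia\phi,u)$.

($\sD$) Suppose that $U$ contains an infinite path, which we may take to start
at $r$. The matches that stay on this path form an infinite, finitely branching
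subtree of $\cT$. This contradicts K\"onig's lemma.

($\sC$) There are no boxes, so $\cT$ is finitely branching. By K\"onig's lemma
$\cT$ is finite, and hence so is $P$.

($\sB,\sA,\sF$) Player $\forall$ only chooses at conjunctions, and choosing the
left conjunct ends the match at the current point. Let $\Sigma$ be the complete
$f$-guided match in which he always chooses the right conjunct. Then $U$ is the
set of points on $\Sigma$, which settles $\sB$. For $\sA$ and $\sF$ the left
conjuncts are parameters, so $P=\{u\}$ if $\Sigma$ ends in $(p,u)$, and
$P=\varnothing$ otherwise. This settles $\sA$. For $\sF$, the match $\Sigma$ is
finite and won by $\exists$, so it ends at a true atom. By the grammar, this
atom is $p$.
\end{proof}

For the hard part, we shall use property $X$ only through the following
consequence.

\begin{prop}
\label{p:support}
Suppose that $\xi$ has property $X$. Then $\xi$ is monotone. If $\xi$ holds at
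the root $r$ of a tree $\bbT$, then $\bbT[p\mapsto P],r\sat\xi$ for some
$X$-support $(U,P)$ in $\bbT$.
\end{prop}

\begin{proof}
For $\sM,\sW,\sB,\sD$ this is immediate, so let $X\in\{\sC,\sA,\sF\}$. For the
second claim, take the set $U_{0}$ given by Definition~\ref{d:prop}, put
$P:=V(p)\cap U_{0}$, and let $U$ be the least subtree containing $U_{0}$.

For monotonicity, let $\bbS[p\mapsto Y],s\sat\xi$ and $Y\sse Y'$. Adding an
isolated point does not affect truth at $s$, so we may assume that there is a
point $w\notin Y'$. Take $U_{0}$ as in Definition~\ref{d:prop}, so that $\xi$
holds at $s$ when $p$ is read as $Y\cap U_{0}$. Put $U_{1}:=\{w\}$ if $X=\sA$
and $Y\cap U_{0}=\varnothing$, and $U_{1}:=Y\cap U_{0}$ otherwise. Then
$Y'\cap U_{1}=Y\cap U_{0}$, and $U_{1}$ is a set of the required kind for
$\bbS[p\mapsto Y']$. Hence $\bbS[p\mapsto Y'],s\sat\xi$.
\end{proof}

\section{The translation}
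\label{sec:tr}

Fix $X$ and an arbitrary closed formula $\xi$. Let $\bbA=(A,\Theta,\Omega)$ and
$a_{I}$ be given by Fact~\ref{f:aut}(i).

\subsection{The construction}

We need three ingredients. They deal with the nodes outside the subtree $U$, the
single steps inside $U$, and the infinite paths of $U$.

First, for $\Gamma\sse A$ define the parameter
$\theta_{\Gamma}:=\bigwedge_{a\in\Gamma}\tr_{\bbA}(a)[\bot/p]$. If $t$ is a node
of a tree $\bbT$ and no descendant of $t$ lies in $P$, then
\begin{equation}
\label{eq:out}
\bbT,t\sat\theta_{\Gamma}\quad\text{iff}\quad
\exists\text{ wins }\AG(\bbA,\bbT[p\mapsto P])\text{ from }(a,t)
\text{ for all }a\in\Gamma.
\end{equation}

Second, a \emph{link} is a relation $H\sse A\times A$. We write
$H[a]:=\{b\mid(a,b)\in H\}$ and $\Ran H:=\bigcup_{a}H[a]$. A \emph{tile for
$\Gamma$} is a pair $(c,\cH)$, consisting of a colour and a set of links, such
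that for each $a\in\Gamma$ the formula $\Theta(a)$ is true at a point of colour
$c$ with one successor, marked $H[a]$, for each $H\in\cH$. The truth of
$\Theta(a)$ at a point depends only on its colour and on the set of marks
occurring at its successors. So if $s$ has colour $c$ and each successor $t$ of
$s$ carries a link $H_{t}$, then
\begin{equation}
\label{eq:tile}
(c,\{H_{t}\mid t\in R[s]\})\text{ is a tile for }\Gamma\quad\text{iff}\quad
t\mapsto H_{t}[a]\text{ is legal at }(a,s)\text{ for all }a\in\Gamma.
\end{equation}

Third, a \emph{trace} of an infinite word $H_{1}H_{2}\cdots$ of links is a
sequence $a_{0}a_{1}\cdots$ with $(a_{n-1},a_{n})\in H_{n}$ for all $n\geq1$.
The word is \emph{good} if on each trace the greatest priority seen infinitely
often is even. We choose a deterministic parity automaton $\bbD$ on words of
links, with state set $Z$, initial state $z_{I}$ and transition function
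$\delta$, as follows.
\begin{itemize}
\item
For $X\in\{\sD,\sC,\sA,\sF\}$, it has a single state, of priority $1$. So it
accepts no word.
\item
For $X\in\{\sM,\sW,\sB\}$, it accepts exactly the good words. It exists by
Fact~\ref{f:det}, since the other words are accepted by the nondeterministic
automaton on $A$ that guesses a trace and has priorities $\Omega+1$.
\end{itemize}
In both cases every word accepted by $\bbD$ is good.

\begin{defi}
\label{d:tr}
The automaton with parameters $\bbA^{X}$ has as its states the pairs
$q=(\Gamma,z)\in\wp A\times Z$, regarded as fresh variables. The priority of $q$
is that of $z$. For a link $H$ we put
\[
qH:=(\Ran H,\delta(z,H)),\qquad
\theta_{q}:=\theta_{\Gamma},\qquad
\beta_{q}:=\begin{cases}
q\lor\theta_{q}&\text{if }X\in\{\sM,\sD\},\\
\theta_{q}&\text{otherwise.}
\end{cases}
\]
For a colour $c$, let $\chi_{c}$ be the conjunction of all letters in $c$ and of
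the negations of all letters \emph{other than $p$} that are not in $c$. The
transition formula of $q$ is
\begin{equation}
\label{eq:step}
\Theta^{X}(q):=\bigvee_{(c,\cH,\cL)}\Big(\chi_{c}\;\land
\bigwedge_{H\in\cL}\dia(qH)\;\land
\bigwedge_{H\in\cH\setminus\cL}\dia\theta_{qH}\;\land\;
\Box\bigvee_{H\in\cH}\beta_{qH}\Big).
\end{equation}
Here $(c,\cH)$ ranges over the tiles for $\Gamma$ and $\cL$ over the subsets of
$\cH$, with a further condition in three cases:
\begin{equation}
\label{eq:side}
\sB:\ |\cL|\leq1,\qquad
\sA:\ |\cL|+|c\cap\{p\}|\leq1,\qquad
\sF:\ |\cL|+|c\cap\{p\}|=1.
\end{equation}
Finally, $q_{I}:=(\{a_{I}\},z_{I})$ and $\xi^{X}:=\tr_{\bbA^{X}}(q_{I})$.
\end{defi}

In words, $c$ is the colour of the current node after $p$ has been cut down,
$\cH$ is the set of links on its children, and $\cL$ is the set of links on
those children that belong to $U$.

\begin{prop}
\label{p:syntax}
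With the conjuncts in \eqref{eq:step} suitably ordered and bracketed,
$\xi^{X}\in\muML^{X}_{p}$.
\end{prop}

\begin{proof}
Each $\Theta^{X}(q)$ is generated by the grammar for $X$. For $\sM$ and $\sD$
this is clear. In the other cases the box formula is a parameter. So each
disjunct is the conjunction of a parameter, of $p$ if $p\in c$, and of the
formulas $\dia(qH)$ for $H\in\cL$. The grammars for $\sW$ and $\sC$ allow all
such conjunctions, and those for $\sB$, $\sA$ and $\sF$ allow the ones
satisfying \eqref{eq:side}.

Parameters have no free variables, so each grammar is closed under substituting
its own formulas for variables. Apart from such substitutions, the procedure of
Fact~\ref{f:aut}(ii) only applies fixpoint operators. For $\sD,\sC,\sA,\sF$ all
priorities are odd, so it only applies $\mu$.
\end{proof}

\subsection{Correctness}

We now prove the two implications in \eqref{eq:sandwich}. Let $\bbT$, with root
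$r$, projection $\pi$ and valuation $V$, be the $\omega$-expansion of a pointed
model $(\bbS,\pi(r))$. Both proofs label nodes $s$ of $\bbT$ with states
$q_{s}=(\Gamma_{s},z_{s})$ and links $H_{s}$, in such a way that
\[
q_{r}=q_{I}\qquad\text{and}\qquad
q_{t}=q_{s}H_{t}\ \text{ when $t$ is a child of $s$.}
\]
In particular $\Gamma_{t}=\Ran H_{t}$. Along a path $r=s_{0},s_{1},\ldots$, the
states $z_{s_{n}}$ form the run of $\bbD$ on the word
$H_{s_{1}}H_{s_{2}}\cdots$.

\begin{prop}
\label{p:lower}
If $(U,P)$ is an $X$-support in $\bbT$ and $\bbT[p\mapsto P],r\sat\xi$, then
$\bbT,r\sat\xi^{X}$.
\end{prop}

\begin{proof}
Let $f$ be a positional winning strategy for $\exists$ in
$\AG(\bbA,\bbT[p\mapsto P])$ from $(a_{I},r)$. Label the tree from the root
down, giving a child $t$ of $s$ the link
\[
H_{t}:=\{(a,b)\mid a\in\Gamma_{s}\text{ and }b\in f(a,s)(t)\}.
\]
By induction, each position $(a,s)$ with $a\in\Gamma_{s}$ is reached in an
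$f$-guided match, and so is winning. A node outside $U$ has no descendant in
$P$. Hence \eqref{eq:out} gives
\begin{equation}
\label{eq:dead}
\bbT,t\sat\theta_{q_{t}}\qquad\text{for all }t\notin U.
\end{equation}

In $\AG(\bbA^{X},\bbT)$, player $\exists$ keeps the match at positions
$(q_{s},s)$ with $s\in U$. At such a position she marks each child $t\in U$ with
$\{q_{t}\}$, and the other children with $\varnothing$. To see that this is
legal, let $c$ be the colour of $s$ in $\bbT[p\mapsto P]$, and put
\[
\cH:=\{H_{t}\mid t\text{ a child of }s\},\qquad
\cL:=\{H_{t}\mid t\in U\text{ a child of }s\}.
\]
By \eqref{eq:tile}, $(c,\cH)$ is a tile for $\Gamma_{s}$. Condition
\eqref{eq:side} holds because $(U,P)$ is an $X$-support. We check the
corresponding disjunct of \eqref{eq:step} at $s$.
\begin{itemize}
\item
The formula $\chi_{c}$ holds because $P\sse V(p)$.
\item
The diamonds for $\cL$ are witnessed by children in $U$. The other diamonds are
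witnessed by children outside $U$, by \eqref{eq:dead}.
\item
For the box, consider a child $t$. If $t\notin U$, it satisfies $\beta_{q_{t}}$
by \eqref{eq:dead}. If $t\in U$ and $X\in\{\sM,\sD\}$, it satisfies
$\beta_{q_{t}}$ because of its mark. In the remaining cases $s$ has only
finitely many children in $U$, so it has a child $t'\notin U$ with
$\pi(t')=\pi(t)$. By \eqref{eq:dead}, $t'$ satisfies $\theta_{q_{t'}}$, and
hence so does $t$.
\end{itemize}

So $\exists$ is never stuck. An infinite match follows an infinite path
$r=s_{0},s_{1},\ldots$ in $U$. This is only possible for $X\in\{\sM,\sW,\sB\}$,
where $\bbD$ accepts all good words. Every trace $a_{0}a_{1}\cdots$ of
$H_{s_{1}}H_{s_{2}}\cdots$ gives an $f$-guided match $(a_{n},s_{n})_{n<\omega}$
from $(a_{I},r)$. Hence this word is good, $\bbD$ accepts it, and $\exists$
wins.
\end{proof}

\begin{prop}
\label{p:upper}
If $\bbS,\pi(r)\sat\xi^{X}$, then $\bbT[p\mapsto P],r\sat\xi$ for some
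$P\sse V(p)$.
\end{prop}

\begin{proof}
Let $g$ be a positional winning strategy for $\exists$ in $\AG(\bbA^{X},\bbS)$
from $(q_{I},\pi(r))$. From the root down, we build a subtree $U$ of $\bbT$ and
label its nodes and their children. For each $s\in U$, the position
$(q_{s},\pi(s))$ will be reached in a $g$-guided match.

Given $s\in U$, let $m:=g(q_{s},\pi(s))$. Choose a triple $(c_{s},\cH,\cL)$
whose disjunct in $\Theta^{X}(q_{s})$ is true at $\pi(s)$ under $m$. Say that a
successor $v$ of $\pi(s)$ \emph{fits} $H\in\cH$ if $q_{s}H\in m(v)$ or
$\bbS,v\sat\theta_{q_{s}H}$. By the diamonds, each $H\in\cH$ is fitted by some
successor. By the box, each successor fits some $H\in\cH$. Every successor has
infinitely many copies among the children of $s$. So we can give each child $t$
a link $H_{t}\in\cH$ that $\pi(t)$ fits, in such a way that every link in $\cH$
is used. We put $t$ into $U$ iff $q_{t}\in m(\pi(t))$. If $t$ is left out, then
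$\bbT,t\sat\theta_{q_{t}}$.

Let $P:=\{s\in U\mid p\in c_{s}\}$. Each $s\in U$ satisfies $\chi_{c_{s}}$ in
$\bbT$. Therefore $P\sse V(p)$, and $s$ has colour $c_{s}$ in
$\bbT[p\mapsto P]$.

Now consider $\AG(\bbA,\bbT[p\mapsto P])$ from $(a_{I},r)$. At a position
$(a,s)$ with $s\in U$ and $a\in\Gamma_{s}$, player $\exists$ plays the marking
$t\mapsto H_{t}[a]$. This is legal by \eqref{eq:tile}, and the next position
$(b,t)$ has $b\in\Gamma_{t}$. If $t\notin U$, that position is winning by
\eqref{eq:out}, and she switches to a winning strategy.

It remains to consider an infinite match $(a_{n},s_{n})_{n<\omega}$ that stays
in $U$. Then $(q_{s_{n}},\pi(s_{n}))_{n<\omega}$ is a $g$-guided match, so
$\bbD$ accepts $H_{s_{1}}H_{s_{2}}\cdots$. This word is therefore good, and
$a_{0}a_{1}\cdots$ is one of its traces. So $\exists$ wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first claim is Proposition~\ref{p:easy}. By Proposition~\ref{p:syntax} we
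have $\xi^{X}\in\muML^{X}_{p}$. So if $\xi\equiv\xi^{X}$, then $\xi$ has
property $X$.

Conversely, let $\xi$ have property $X$. Take a pointed model $(\bbS,s)$, and
let $\bbT$ be its $\omega$-expansion, with root $r$. Recall that $s$ and $r$
satisfy the same closed formulas. If they satisfy $\xi$, then they satisfy
$\xi^{X}$ by Propositions~\ref{p:support} and~\ref{p:lower}. If they satisfy
$\xi^{X}$, then they satisfy $\xi$ by Proposition~\ref{p:upper} and
monotonicity. Thus $\xi\equiv\xi^{X}$.

For the complexity bound, take $\Prop$ to consist of $p$ and the letters of
$\xi$. There are at most doubly exponentially many triples $(c,\cH,\cL)$ in
terms of $|A|+|\Prop|$, and testing for a tile amounts to evaluating formulas of
modal depth one in a finite model. With Facts~\ref{f:aut} and~\ref{f:det}, it
follows that $\xi^{X}$ is computed in elementary time. By Fact~\ref{f:sat}, we
can then decide in elementary time whether $\xi\equiv\xi^{X}$.
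\end{proof}

\begin{rem}
\label{r:gap}
It matters that one link can carry several states to the same child. Write
$\nabla B$ for $\bigwedge_{b\in B}\dia b\land\Box\bigvee B$, and let $b^{\bot}$
be a copy of the state $b$ that reads $p$ as false. The transformations in
\cite[Sections~7 and~9]{FV} replace $\nabla B$ by disjunctions of formulas in
which all members of $B$ but at most one are changed into their copies.

Consider a disjunctive automaton with initial transition
$\nabla\{b_{1},b_{2},d\}$, where $b_{1}$ and $b_{2}$ are distinct states
equivalent to $p$, and $d$ is equivalent to $\top$. It is equivalent to
$\dia p$, which is fully additive and has the single branch property. Yet every
disjunct of the transformed transition requires $\dia b_{1}^{\bot}$ or
$\dia b_{2}^{\bot}$, and so is unsatisfiable. Thus the main lemmas of those two
sections do not hold for arbitrary disjunctive automata. Their proofs assume
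that $\exists$ can put a single state on each child. That is justified on an
$\omega$-expanded tree, but not after $p$ has been restricted to one branch.
Proposition~\ref{p:lower} makes no such assumption, and the theorems
of~\cite{FV} stand as stated.
\end{rem}

\section{Conclusions}
\label{sec:conc}

The seven characterisations are instances of the single transition formula
\eqref{eq:step}. The depth allowed for a support determines the word automaton
$\bbD$. Its width determines whether states may occur under the box, and how
many diamonds may contain a state.

\subsection*{Discussion}
\begin{enumerate}
\item
For $\sD,\sC,\sA$ and $\sF$, the states of $\bbA^{X}$ are just the subsets of
$A$, and $\xi^{X}$ is the least solution of the equations \eqref{eq:step}. In
these cases the characterisation rests on Facts~\ref{f:games} and~\ref{f:aut}
alone. Only the decision procedure needs Fact~\ref{f:sat}.
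\item
The translation is meaningful even when $\xi$ lacks property $X$. If $\xi$ is
monotone, then $\xi^{X}$ is the weakest closed formula with property $X$ that
implies $\xi$. Indeed, it implies $\xi$ by Proposition~\ref{p:upper}. If $\zeta$
has property $X$ and implies $\xi$, then the support that
Proposition~\ref{p:support} provides for $\zeta$ also serves for $\xi$. So
$\zeta$ implies $\xi^{X}$ by Proposition~\ref{p:lower}.
\end{enumerate}

\subsection*{Questions}
\begin{enumerate}
\item
Can Fact~\ref{f:det} be avoided for $\sM$, $\sW$ and $\sB$ as well?
\item
We have not optimised the size of $\xi^{X}$, and we do not settle the question
in~\cite{FV} about the exact complexity of the decision problems. Does the
subset construction lead to tight bounds for continuity and additivity?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AN}
A.~Arnold and D.~Niwi\'nski.
\emph{Rudiments of $\mu$-calculus}. North-Holland, 2001.

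\bibitem{vB}
J.~van Benthem.
\emph{Exploring Logical Dynamics}. CSLI Publications, 1996.

\bibitem{Blu}
A.~Blumensath.
Automata for enriched trees and applications. arXiv:2502.15316, 2025.

\bibitem{BFL}
F.~Bruse, O.~Friedmann and M.~Lange.
On guarded transformation in the modal $\mu$-calculus.
\emph{Logic Journal of the IGPL} 23(2), 2015.

\bibitem{Car}
F.~Carreiro.
Characterization theorems for PDL and FO(TC). arXiv:1501.02607, 2015.

\bibitem{CFVZ}
F.~Carreiro, A.~Facchini, Y.~Venema and F.~Zanasi.
The power of the weak.
\emph{ACM Transactions on Computational Logic} 21(2), 2020. arXiv:1809.03896.

\bibitem{DH}
G.~D'Agostino and M.~Hollenberg.
Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and
{\L}o\'s--Tarski. \emph{Journal of Symbolic Logic} 65(1), 2000.

\bibitem{EJ88}
E.~A.~Emerson and C.~S.~Jutla.
The complexity of tree automata and logics of programs. In \emph{FOCS}, 1988.

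\bibitem{EJ91}
E.~A.~Emerson and C.~S.~Jutla.
Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem{Fon08}
G.~Fontaine.
Continuous fragment of the mu-calculus. In \emph{CSL}, pages 139--153, 2008.

\bibitem{Fon10}
G.~Fontaine.
\emph{Modal Fixpoint Logic: Some Model Theoretic Questions}.
PhD thesis, University of Amsterdam, 2010.

\bibitem{FV}
G.~Fontaine and Y.~Venema.
Some model theory for the modal $\mu$-calculus: syntactic characterisations of
semantic properties.
\emph{Logical Methods in Computer Science} 14(1:14), 2018. arXiv:1801.05994.

\bibitem{GS}
M.~J.~Gouveia and L.~Santocanale.
$\aleph_{1}$ and the modal $\mu$-calculus.
\emph{Logical Methods in Computer Science} 15(4:1), 2019. arXiv:1704.03772.

\bibitem{GTW}
E.~Gr\"adel, W.~Thomas and T.~Wilke, editors.
\emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.

\bibitem{Hol}
M.~Hollenberg.
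\emph{Logic and Bisimulation}. PhD thesis, Utrecht University, 1998.

\bibitem{JW95}
D.~Janin and I.~Walukiewicz.
Automata for the modal $\mu$-calculus and related results.
In \emph{MFCS}, 1995.

\bibitem{JW96}
D.~Janin and I.~Walukiewicz.
On the expressive completeness of the propositional $\mu$-calculus with respect
to monadic second order logic. In \emph{CONCUR}, 1996.

\bibitem{KMV}
C.~Kupke, J.~Marti and Y.~Venema.
On the size of disjunctive formulas in the $\mu$-calculus.
In \emph{GandALF}, 2021. arXiv:2109.08310.

\bibitem{McN}
R.~McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control} 9(5), 1966.

\bibitem{MSS}
D.~E.~Muller, A.~Saoudi and P.~E.~Schupp.
Alternating automata, the weak monadic theory of trees and its complexity.
\emph{Theoretical Computer Science} 97(2), 1992.

\bibitem{MS}
D.~E.~Muller and P.~E.~Schupp.
Simulating alternating tree automata by nondeterministic automata: new results
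and new proofs of the theorems of Rabin, McNaughton and Safra.
\emph{Theoretical Computer Science} 141, 1995.

\bibitem{Pit}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity
automata. \emph{Logical Methods in Computer Science} 3(3:5), 2007.

\bibitem{Wal}
I.~Walukiewicz.
Monadic second-order logic on tree-like structures.
\emph{Theoretical Computer Science} 275, 2002.

\bibitem{Wil}
T.~Wilke.
Alternating tree automata, parity games, and modal $\mu$-calculus.
\emph{Bulletin of the Belgian Mathematical Society} 8(2), 2001.

\end{thebibliography}

\end{document}
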